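\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{Minimal variational principles for spin systems\\ and the Kirchhoff rod}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{AMS Classification:} 70S05, 70H30, 49N45, 74K10.

\noindent\textbf{Keywords:} Affine Euler-Poincar\'e equations, Clebsch potentials, complementary principle, inverse problem of the calculus of variations, spin systems, Kirchhoff rod.

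\begin{abstract}
We reduce the Clebsch-constrained principle for the affine Euler-Poincar\'e equations to a hyperregular Lagrangian in the multiplier alone, with free variations. For a spin system with group $\mathcal O$ in $n$ dimensions it has $n\dim\mathcal O$ fields. We prove that this is optimal for compact simple $\mathcal O$ and every positive quadratic energy: any local variational principle that accounts for the defects needs at least $2n\dim\mathcal O$ functions as Cauchy data, whatever its order and its Poisson bracket. In particular, for $n\ge2$ there is no local action in the physical variables alone.
\end{abstract}

\tableofcontents

\section{Introduction}

Reducing Hamilton's principle by a Lie group removes the group variable, but leaves constraints on the variations. This is the familiar form of the Euler-Poincar\'e theory of continua in Holm, Marsden, and Ratiu [1998]. The variations can be freed by introducing Clebsch potentials, as explained in Cendra and Marsden [1987]. The potentials are additional unknowns, and one would like to know how many are needed.

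Continuum spin systems give a natural setting for this question. On a domain of dimension $n$, with an order parameter group $\mathcal O$ of dimension $m$, their state consists of a rotation rate $\nu$ and a connection $\gamma$, whose curvature is the density of frozen-in defects; see Dzyaloshinskii and Volovik [1980], Holm and Kupershmidt [1988], and Holm [2002]. Gay-Balmaz and Ratiu [2009] derived their equations by reduction with respect to an affine action. Gay-Balmaz, Holm, and Ratiu [2009], cited below as GHR, recovered this from standard Lagrangian reduction and deduced the principle
\begin{equation}\label{GHR}
\delta\int\Big(l(\nu,\gamma)+\int_{\mathcal D}w\cdot(\dot\gamma-\dd^\gamma\nu)\Big)dt=0,\qquad \delta\nu=\dot\eta+[\nu,\eta],
\end{equation}
together with its analogue for Kirchhoff's rod. This principle has $(2n+1)m$ fields and a constrained variation. The unconstrained principle from which it descends has $2(n+1)m$ functions as Cauchy data.

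Clebsch principles with free variations appear in Holm [2002] and were developed in Cotter and Holm [2009], Gay-Balmaz and Ratiu [2011], and Gay-Balmaz [2013]; see also Jayawardana, Morrison, and Ohsawa [2022]. The lower bounds known to us concern a prescribed structure. Weinstein [1983] counts the dimension of a symplectic realization of a given Poisson bracket, and Yoshida [2009] counts the pairs in a Clebsch parametrization of a vector field. Schutz and Sorkin [1977] use an energy argument to show that fluid actions need constraints or potentials. For an arbitrary local Lagrangian one faces the multiplier inverse problem for partial differential equations, which is only partly understood; see Khavkine [2013] and Fels and Yasar [2019]. A count of Casimirs does not settle it, since another action may induce another bracket. Remark \ref{abelian} gives an Abelian spin system for which no potentials are needed at all.

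Here we determine the exact number for non-Abelian spin systems. We first replace \eqref{GHR} by an ordinary Hamilton principle
\[
\delta\int\!\!\int_{\mathcal D}\ell^\sharp(w,\dot w,\dv w)\,dt=0,\qquad\delta w\ \text{free},
\]
for the $nm$ components of $w$, and we identify the solutions that it describes. We then prove our main result, Theorem \ref{main}: \emph{the least number of Cauchy functions in a local variational principle for the spin system is $2nm$.} The competing Lagrangians may have any order and may depend on time and position. Nothing is assumed about their symmetries, energy, or Poisson bracket. For a three-dimensional spin glass with $\mathcal O=SO(3)$, the state has $12$ components, the principle of GHR has $24$ Cauchy functions, and the minimum is $18$.

The idea of keeping only the multiplier is not new. For the chiral model it is the non-Abelian duality of Freedman and Townsend [1981], Fridling and Jevicki [1984], and Fradkin and Tseytlin [1985]. Related constructions are the complementary principle of Toupin [1952], the metamorphosis Lagrangians of Holm, Trouv\'e, and Younes [2009] and Gay-Balmaz, Holm, and Ratiu [2013], and the dual actions of Acharya [2022]. What we add on this side is that the elimination is global for every convex-concave density, along with an exact description of its range. The lower bound is, to our knowledge, the first for spin systems that makes no assumption on the bracket.

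Section \ref{sec2} constructs the complementary Lagrangian $\ell^\sharp$. Section \ref{sec3} specializes it to spin systems and proves that it is minimal. Section \ref{sec4} treats Kirchhoff's rod, for which six fields suffice.

\section{The affine Euler-Poincar\'e equations via a complementary Lagrangian}\label{sec2}

In this section we free the variations in the Clebsch-constrained principle and then eliminate the physical variables from it. All fields are smooth.

Let $\mathcal D$ be a compact connected Riemannian manifold. Its boundary components, if any, are divided into a clamped part $\Sigma_c$ and a free part $\Sigma_f$, and $\mathbf n$ is the outer normal. Let $\mathcal O$ be a connected Lie group with Lie algebra $\oo$, acting affinely on a finite-dimensional vector space $W$ with generator $\xi\cdot\rho$. The case $W=0$ is allowed. The group $\mathcal F(\mathcal D,\mathcal O)$ acts affinely on
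\[
V^*=\Omega^1(\mathcal D,\oo)\oplus\mathcal F(\mathcal D,W)\ni a=(\gamma,\rho),\qquad
\theta_\chi a=(\Ad_\chi\gamma+\chi\dd\chi^{-1},\chi\cdot\rho).
\]
The dual variables are $v=(w,f)\in V=\mathfrak X(\mathcal D,\oo^*)\oplus\mathcal F(\mathcal D,W^*)$. We write $\chi v$ and $\nu v$ for the dual of the linear part of the action, and we let $V_f$ be the subspace on which $w\cdot\mathbf n=0$ on $\Sigma_f$. Set
\[
K_a\nu=(\dd^\gamma\nu,-\nu\cdot\rho),\qquad
\langle\mathbf J(a,v),\nu\rangle=\langle\dv^\gamma w,\nu\rangle+\langle f,\nu\cdot\rho\rangle,
\]
where $\dd^\gamma\nu=\dd\nu+[\gamma,\nu]$ and $\dv^\gamma w=\dv w-\ad^*_{\gamma_i}w^i$. Thus $\mathbf J$ is the cotangent-lift momentum map, and
\begin{equation}\label{green}
\int_{\mathcal D}\langle\mathbf J(a,v),\nu\rangle=-\int_{\mathcal D}\langle v,K_a\nu\rangle+\int_{\partial\mathcal D}\langle w\cdot\mathbf n,\nu\rangle .
\end{equation}
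For $l(\nu,a)=\int_{\mathcal D}\ell(x,\nu,a)$, the affine Euler-Poincar\'e equations and their boundary conditions are
\begin{equation}\label{AEP}
(\partial_t-\ad^*_\nu)\ell_\nu+\mathbf J(a,\ell_a)=0,\qquad \dot a=K_a\nu,\qquad
\nu|_{\Sigma_c}=0,\qquad \ell_\gamma\cdot\mathbf n|_{\Sigma_f}=0,
\end{equation}
where subscripts on $\ell$ denote partial derivatives.

If $\dot a=K_a\nu$, $\dot\chi=\chi\nu$, and $\chi(0)=e$, then $a=\theta_{\chi^{-1}}a_0$ with $a_0=a(0)$. Differentiating the equivariance relation $\Ad^*_{\chi^{-1}}\mathbf J(a,v)=\mathbf J(a_0,\chi v)$ gives, for any curve $v(t)$,
\begin{equation}\label{transport}
(\partial_t-\ad^*_\nu)\mathbf J(a,v)=\mathbf J(a,\dot v+\nu v).
\end{equation}

\paragraph{Free variations.} Up to total derivatives, the Clebsch-constrained integrand of GHR is
\begin{equation}\label{lV}
\ell^V=\ell(x,\nu,a)-\langle\dot v,a\rangle+\langle\mathbf J(a,v),\nu\rangle .
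\end{equation}
Free variations of $\nu$ and $a$ yield
\begin{equation}\label{saddle}
\ell_\nu+\mathbf J(a,v)=0,\qquad \dot v+\nu v=\ell_a .
\end{equation}
By \eqref{green}, variations $\delta v\in V_f$ vanishing at the initial and final times yield
\begin{equation}\label{adv}
\dot a=K_a\nu,\qquad\nu|_{\Sigma_c}=0.
\end{equation}

\paragraph{The initial constraint.} Remark 2.5 of GHR takes the solvability of the first equation in \eqref{saddle} as an assumption. In the present setting it can be decided. Define
\[
\mathfrak k_{a_0}=\{\zeta\in\mathcal F(\mathcal D,\oo)\mid K_{a_0}\zeta=0,\ \zeta|_{\Sigma_c}=0\}.
\]
Given $\mu\in\mathcal F(\mathcal D,\oo^*)$, we claim that
\begin{equation}\label{fredholm}
\mu+\mathbf J(a_0,v_0)=0\ \text{ for some }v_0\in V_f\quad\Longleftrightarrow\quad
\int_{\mathcal D}\langle\mu,\zeta\rangle=0\ \text{ for all }\zeta\in\mathfrak k_{a_0}.
\end{equation}
Necessity follows from \eqref{green}. For sufficiency, choose inner products on $\oo$ and $W$ and seek $v_0=(K_{a_0}\eta)^\flat$, with $\eta=0$ on $\Sigma_c$ and $\dd^{\gamma_0}\eta(\mathbf n)=0$ on $\Sigma_f$. This is the self-adjoint elliptic boundary value problem of the quadratic form $\int|K_{a_0}\eta|^2$. Its kernel is $\mathfrak k_{a_0}$, so the Fredholm alternative and elliptic regularity give a smooth solution.

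\paragraph{Elimination of the physical variables.} Call $\ell$ \emph{convex-concave} if $\ell_{\nu\nu}\ge c$ and $\ell_{aa}\le-c$ for some $c>0$. This holds for the difference of a uniformly convex kinetic energy and a uniformly convex potential energy.

Fix the values of $v$, $\dot v$, and $\dv w$ at a point. The terms added to $\ell$ in \eqref{lV} are affine in $\nu$ and affine in $a$. Hence the Jacobian of
\[
(\nu,a)\longmapsto(\ell^V_\nu,-\ell^V_a)
\]
has symmetric part $\operatorname{diag}(\ell_{\nu\nu},-\ell_{aa})\ge c$, however large $v$ may be. This map is therefore an injective, proper, local diffeomorphism of Euclidean spaces, and so it is onto. It follows that \eqref{saddle} has exactly one solution $(\nu,a)$. This solution depends smoothly on the data and is the saddle point of $\ell^V$. We define the \emph{complementary Lagrangian} by
\begin{equation}\label{sharp}
\ell^\sharp(x,v,\dot v,\dv w)=\min_\nu\max_a\ \ell^V .
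\end{equation}
Since $\ell^V$ is stationary at the saddle point, the first derivatives of $\ell^\sharp$ are those of $\ell^V$ at fixed $(\nu,a)$. In particular, $\partial\ell^\sharp/\partial\dot v=-a$. Given $v$, $\dv w$, and $a$, the first equation in \eqref{saddle} determines $\nu$ uniquely and smoothly, and the second then gives $\dot v$. Thus the Legendre map is a diffeomorphism, that is, $\ell^\sharp$ is hyperregular.

We collect these computations in one statement.

\begin{theorem}\label{complementary}
For a curve $(\nu(t),a(t))$, $0\le t\le t_1$, statements {\bf i} and {\bf ii} below are equivalent. If $\ell$ is convex-concave, then $\ell^\sharp$ is smooth and hyperregular, and both are equivalent to {\bf iii}.
\begin{itemize}
\item[\bf i] The curve solves \eqref{AEP}, and $\int_{\mathcal D}\langle\ell_\nu|_{t=0},\zeta\rangle=0$ for all $\zeta\in\mathfrak k_{a_0}$.
\item[\bf ii] For some curve $v(t)\in V_f$, the triple $(\nu,a,v)$ is a critical point of $\int\!\int_{\mathcal D}\ell^V dt$, for free variations $\delta\nu$, $\delta a$ and variations $\delta v\in V_f$ vanishing at the endpoints.
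\item[\bf iii] The curve is the saddle point \eqref{saddle} of some $v(t)\in V_f$ satisfying Hamilton's principle
\[
\delta\int_0^{t_1}\!\!\int_{\mathcal D}\ell^\sharp(x,v,\dot v,\dv w)\,dt=0
\]
for all variations $\delta v\in V_f$ vanishing at the endpoints.
\end{itemize}
\end{theorem}

\noindent\textbf{Proof.} Each of {\bf ii} and {\bf iii} says that \eqref{saddle} and \eqref{adv} hold for some $v(t)\in V_f$. Assume this. Applying $\partial_t-\ad^*_\nu$ to the first equation in \eqref{saddle} and using \eqref{transport} gives the first equation in \eqref{AEP}. The normal component of the second equation in \eqref{saddle} gives the condition on $\Sigma_f$. The orthogonality condition follows from \eqref{fredholm}.

Conversely, assume {\bf i}. Choose $v_0$ by \eqref{fredholm} with $\mu=\ell_\nu|_{t=0}$, and solve the linear ordinary differential equation $\dot v+\nu v=\ell_a$, $v(0)=v_0$. On $\Sigma_f$, the quantity $w\cdot\mathbf n$ solves a homogeneous linear equation with zero initial value, so $v(t)\in V_f$. By \eqref{AEP} and \eqref{transport}, $\ell_\nu+\mathbf J(a,v)$ is annihilated by $\partial_t-\ad^*_\nu$. It vanishes initially, hence for all $t$.$\qquad\blacksquare$

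\begin{remark}\normalfont
The elements of $\mathfrak k_{a_0}$ are parallel for $\gamma_0$, so the condition in {\bf i} consists of at most $\dim\oo$ scalar equations. It is void if $\Sigma_c\neq\varnothing$, or if the holonomy of $\gamma_0$ fixes no nonzero vector of $\oo$. In these cases the complementary principle describes every solution.
\end{remark}

\section{Continuum spin systems}\label{sec3}

We now take $W=0$, $\mathcal D\subset\mathbb R^n$, $m=\dim\oo$, and
\begin{equation}\label{quadratic}
\ell=\tfrac12\langle\II\nu,\nu\rangle-\tfrac12\CC(\gamma,\gamma),\qquad
\CC(p,q)=\langle\CC^{ij}q_j,p_i\rangle .
\end{equation}
Here $\II$ and $\CC$ are constant inner products on $\oo$ and $\mathbb R^n\otimes\oo$, and repeated indices are summed. The equations of motion are
\begin{equation}\label{spin}
\II\dot\nu=\partial_i\CC^{ij}\gamma_j-\ad^*_{\gamma_i}\CC^{ij}\gamma_j+\ad^*_\nu\II\nu,\qquad
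\dot\gamma_i=\partial_i\nu+[\gamma_i,\nu].
\end{equation}
With $\mathsf W\xi:=\ad^*_\xi w$, the saddle point is
\[
\nu=(\II+\mathsf W^T\CC^{-1}\mathsf W)^{-1}y,\qquad\gamma=\CC^{-1}(\mathsf W\nu-\dot w),\qquad
y:=\mathsf W^T\CC^{-1}\dot w-\dv w,
\]
and the complementary Lagrangian is
\begin{equation}\label{explicit}
\ell^\sharp=\tfrac12\langle\dot w,\CC^{-1}\dot w\rangle-\tfrac12\big\langle y,(\II+\mathsf W^T\CC^{-1}\mathsf W)^{-1}y\big\rangle .
\end{equation}
The rest of this section shows that \eqref{explicit} is as small as possible.

\subsection{Local variational principles}

We use the formal calculus of variations as in Olver [1993], Chapter 5. Consider an evolution system
\[
R:=z_t-X(t,x,z,\partial_xz,\dots)=0,\qquad z\in\mathbb R^N,
\]
on an open set $\mathcal U$ of the jet space with coordinates $(t,x,z_\alpha)$, where $z_\alpha=\partial_x^\alpha z$. Let $\mathcal R$ be the algebra of smooth functions of finite order on $\mathcal U$. It carries the commuting total derivatives $D_1,\dots,D_n$ and $D_t$, the last one computed by means of the system. The linearization of a function $F$ is the operator $F'$, and a star denotes the formal adjoint.

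\begin{definition}\label{model}\normalfont
A \emph{local variational model} of \eqref{spin} with $N$ Cauchy functions is an evolution system as above, together with the following data.
\begin{itemize}
\item[\bf i] A Lagrangian density in $z$, of any finite order in $t$ and $x$, whose Euler-Lagrange expression $E$ is equivalent to $R$. This means that $E=\mathsf AR$ and $R=\mathsf BE$ for some matrices $\mathsf A,\mathsf B$ of total differential operators in $t$ and $x$.
\item[\bf ii] A tuple $\Phi=(\nu,\gamma)$ of elements of $\mathcal R$ that satisfies \eqref{spin} with respect to $D_t$ and the $D_i$.
\end{itemize}
The model is \emph{faithful} if, for each $r$, the image of $\mathcal U$ under $(t,x,D^\alpha\Phi)_{|\alpha|\le r}$ has nonempty interior.
\end{definition}

Any canonical phase space action with a local Hamiltonian satisfies {\bf i}. So does the Legendre transform of a regular Lagrangian with $q$ fields, for which $N=2q$. A model that represents all solutions of \eqref{spin} is faithful, because analytic Cauchy data can be prescribed freely. For $n\ge2$, Hamilton's principle with one fixed $\gamma_0$ is not faithful, since it describes a single defect distribution.

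\begin{theorem}\label{main}
Assume one of the following:
\begin{itemize}
\item[\bf a] $\oo$ is compact and simple, and $\II$, $\CC$ are arbitrary inner products;
\item[\bf b] $\oo$ is semisimple, $\II$ is arbitrary, and $\CC^{ij}=\delta^{ij}C$ for an inner product $C$ on $\oo$.
\end{itemize}
Then every faithful local variational model of \eqref{spin} has
\[
N\ge2nm,
\]
and equality holds for the complementary Lagrangian \eqref{explicit}. In particular, a regular Lagrangian for the spin system has at least $nm$ fields. For $n\ge2$, no local Lagrangian in $(\nu,\gamma)$ has Euler-Lagrange equations equivalent to \eqref{spin}.
\end{theorem}

The proof has three parts. The defects provide $(n-1)m$ independent densities that are conserved at each point, and Noether's theorem turns them into symmetries containing arbitrary functions of $x$. Next, such symmetries cannot move $(\nu,\gamma)$; this is the main step. Finally, a rank count shows that they require $(n-1)m$ unknowns beyond the $(n+1)m$ physical ones.

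We say that $\Phi$ is \emph{regular to order $r$} if the differentials, with respect to the $z_\alpha$, of the components of $D^\alpha\Phi$, $|\alpha|\le r$, are linearly independent at each point of $\mathcal U$. By Sard's theorem, a faithful model is regular to any prescribed order on some nonempty open subset. Operators containing only $D_1,\dots,D_n$ will be called \emph{spatial}.

\subsection{Frozen defects and Noether's theorem}

Let $n\ge2$. Write $\nabla_1=\partial_1+\ad_{\gamma_1}$ and $B_{12}=\partial_1\gamma_2-\partial_2\gamma_1+[\gamma_1,\gamma_2]$, and put
\[
\mathbf e=(B_{12},\nabla_1B_{12},\dots,\nabla_1^{m-1}B_{12})\in\oo^m .
\]
The determinant of $\mathbf e$ is a polynomial in the $m$-jet of $\gamma$. It is not identically zero, as one sees by taking $\gamma_1=0$. Thus $\mathbf e$ is a basis of $\oo$ on an open dense set of jets.

Since $\oo$ has trivial center, $\mathcal O$ acts locally freely on bases. Near any basis there is therefore a moving frame, that is, a smooth map $g(\mathbf e)\in\mathcal O$ with $g(\Ad_u\mathbf e)=g(\mathbf e)u^{-1}$ for $u$ near the identity; see Fels and Olver [1999]. Set
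\[
\hat\gamma=\Ad_g\gamma+g\,\dd g^{-1}.
\]
This is a function of the $(m+1)$-jet of $\gamma$, with variation
\begin{equation}\label{hatgamma}
\delta\hat\gamma=\Ad_g\big(\delta\gamma-\dd^\gamma(g^{-1}\delta g)\big).
\end{equation}
The advection equation gives $\partial_t\mathbf e=[\mathbf e,\nu]$, so $\dot g=g\nu$. Formula \eqref{hatgamma} then yields
\begin{equation}\label{frozen}
\partial_t\hat\gamma=0 .
\end{equation}

We need the following operator form of Noether's theorem.

\begin{lemma}\label{noether}
In a local variational model, let $I$ be a tuple of elements of $\mathcal R$ with $D_tI=0$. Then there are spatial operators $\mathsf Q$ and $\mathsf A_0$ such that
\[
(I')^*=\mathsf A_0\mathsf Q,
\]
and $\Phi'\mathsf Qh$ solves the linearization of \eqref{spin} for every tuple of functions $h(x)$. The order of $\mathsf Q$ is at most the sum of the orders of $\mathsf B$ and $I'$.
\end{lemma}

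\noindent\textbf{Proof.} We linearize identities that hold for arbitrary $z(t,x)$ and then restrict them to $R=0$. Condition {\bf i} gives $E'=\mathsf AR'$ and $R'=\mathsf BE'$. Hence $(\mathsf B\mathsf A-1)R'=0$. Since $R'=D_t-X'$ is monic in $D_t$, it follows that $\mathsf B\mathsf A=1$. The operator $E'$ is self-adjoint, so $(R')^*=E'\mathsf B^*$.

For arbitrary $z(t,x)$, the time derivative of $I$ equals $I'R$. Therefore $D_t\circ I'=I'R'$. Put $Q=\mathsf B^*(I')^*h$. As $h$ does not depend on time, $Q=\mathsf Qh$ for a spatial operator $\mathsf Q$ of the stated order. Moreover,
\[
E'Q=(I'R')^*h=-(I')^*D_th=0,\qquad R'Q=\mathsf BE'Q=0,\qquad \mathsf A^*Q=(I')^*h .
\]
Divide $\mathsf A^*$ by $R'$, writing $\mathsf A^*=\mathsf A_0+\mathsf A_1R'$ with $\mathsf A_0$ spatial. Then $\mathsf A_0\mathsf Qh=(I')^*h$ for all $h$.

Finally, write \eqref{spin} as $\dot\Phi=Z(\Phi)$. For arbitrary $z(t,x)$, condition {\bf ii} reads $D_t\Phi-Z(\Phi)=\Phi'R$. Thus $(D_t-Z')\Phi'Q=\Phi'R'Q=0$.$\qquad\blacksquare$

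\subsection{Perturbations containing an arbitrary function}

The linearization of \eqref{spin}, for $\phi=\delta\nu$ and $b=\delta\gamma$, is
\begin{align}
\II D_t\phi&=D_i\CC^{ij}b_j-\ad^*_{b_i}\CC^{ij}\gamma_j-\ad^*_{\gamma_i}\CC^{ij}b_j+\ad^*_\phi\II\nu+\ad^*_\nu\II\phi,\label{L1}\\
D_tb_i&=D_i\phi+[\gamma_i,\phi]+[b_i,\nu].\label{L2}
\end{align}
At $\nu=\gamma=0$ it has the static solutions $\phi=0$, $D_i\CC^{ij}b_j=0$, which contain arbitrary functions of $x$. The next result shows that nothing of this kind survives on a general background. The physical reason is that a defect scatters spin waves.

\begin{proposition}\label{scatter}
Let $n\ge2$ and assume {\bf a} or {\bf b}. For each $d_0$ there is an $r$, depending only on $d_0,n,m$, with the following property. Suppose that $\Phi$ is regular to order $r$. Let $\mathsf S$ be a spatial operator of order at most $d_0$, with coefficients in $\mathcal R$, such that $(\phi,b)=\mathsf Sh$ solves \eqref{L1}, \eqref{L2} for every function $h(x)$. Then $\mathsf S=0$.
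\end{proposition}

\noindent\textbf{Proof.} Suppose $\mathsf S\ne0$. Then $\mathsf Se^{\lambda\kappa\cdot x}$ is not identically zero for some unit covector $\kappa$. Rotations of $x$ preserve the hypotheses, so we may take $\kappa=dx^1$. Remove the exponential factor and expand:
\[
\phi=\sum_{s\ge0}\lambda^{d-s}\phi^{(s)},\qquad b=\sum_{s\ge0}\lambda^{d-s}b^{(s)} .
\]
Here $d\le d_0$, the coefficients vanish for $s>d$, and $(\phi^{(0)},b^{(0)})\not\equiv0$. These polynomials satisfy \eqref{L1}, \eqref{L2} with $D_i$ replaced by $D_i+\lambda\kappa_i$. The coefficients of $\lambda^{d+1}$ give
\[
\phi^{(0)}=0,\qquad \CC^{1j}b_j^{(0)}=0 .
\]
Put $\beta=(b_2^{(0)},\dots,b_n^{(0)})$. Since $\CC^{11}$ is invertible, $b^{(0)}=\mathsf b\beta:=(L\beta,\beta)$, where the constant linear map $L$ is determined by
\begin{equation}\label{orth}
\CC(\mathsf b\beta,\kappa\otimes\xi)=0\quad\text{for all }\xi\in\oo .
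\end{equation}
We shall obtain a contradiction by proving $\beta=0$.

\paragraph{Step 1: weights.} A \emph{field factor} is a component of $D^\alpha\nu$ or $D^\alpha\gamma$. It has order $|\alpha|$ and weight $1+|\alpha|$. An \emph{amplitude factor} is a component of $D^\alpha b_i^{(s)}$ with $i\ge2$. It has weight $s+|\alpha|$. Consider products of exactly one amplitude factor and any number of field factors, of total weight $s$. We use three real subspaces of $\mathcal R$:
\begin{itemize}
\item $\mathcal W_s$ is spanned by all such products;
\item $\mathcal W_s^+$ is spanned by those with at least one field factor;
\item $\mathcal N_s$ is spanned by those with at least two field factors, and those with one field factor and an amplitude factor of positive weight.
\end{itemize}
Membership of a vector is understood componentwise. We claim that
\begin{equation}\label{weights}
\phi^{(s)}\in\mathcal W_s^+,\qquad b^{(s)}\in\mathcal W_s,\qquad D_t\mathcal W_s\subset\mathcal W^+_{s+1}.
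\end{equation}
The first two statements hold for $s=0$. Assume them up to $s$. Equation \eqref{L2} with $i\ge2$ gives $D_tb_i^{(u)}\in\mathcal W^+_{u+1}$ for $u\le s$. By \eqref{spin}, $D_t$ sends a field factor to a polynomial in field factors whose weight is greater by one. This proves the third statement for $s$. Equation \eqref{L2} with $i=1$ now gives
\[
\phi^{(s+1)}=D_tb_1^{(s)}-D_1\phi^{(s)}-[\gamma_1,\phi^{(s)}]-[b_1^{(s)},\nu]\in\mathcal W^+_{s+1}.
\]
The coefficient of $\lambda^{d-s}$ in \eqref{L1} gives $\CC^{1j}b_j^{(s+1)}\in\mathcal W_{s+1}$, hence $b_1^{(s+1)}\in\mathcal W_{s+1}$. This completes the induction.

It follows that $D_t$ and $D_i$ map $\mathcal N_s$ into $\mathcal N_{s+1}$. Also, $D_t$ never raises the weight of the amplitude factor in a product. We write $\equiv$ for equality modulo the space $\mathcal N_s$ of the appropriate weight.

For $k\in\mathbb R^n$ put $\CC(k)=k_ik_j\CC^{ij}$ and $\mathbb A(k)=\II^{-1}\CC(k)$. Let $Y(k)$ be a matrix of homogeneous polynomials with coefficients in $\mathcal W_0$, and write $Y(D)$ with the coefficients on the left. Derivatives of these coefficients, and the quadratic terms of \eqref{spin}, contribute only to $\mathcal N$. Therefore
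\begin{equation}\label{rule}
D_i\big(Y(D)\nu\big)\equiv Y(D)D_i\nu,\qquad D_t^2\big(Y(D)\nu\big)\equiv Y(D)\mathbb A(D)\nu .
\end{equation}

\paragraph{Step 2: independence of the leading terms.} We claim that, for $Y$ as above of degree $s-1$ with $1\le s\le d+2$,
\begin{equation}\label{indep}
Y(D)\nu\in\mathcal N_s\quad\Longrightarrow\quad Y=0\ \text{ on }\mathcal U .
\end{equation}
Applying $D_t^{2p}$ gives $(Y\mathbb A^p)(D)\nu\in\mathcal N_{s+2p}$. In this identity the left side contains field factors of order $s-1+2p$, while those on the right have smaller order. All the amplitude factors in it have weight at most $d+1$, \emph{for every $p$}.

Let $M$ be the number of amplitude factors of weight at most $d_0+1$, and take $r\ge d_0+1+2M$. At a point of $\mathcal U$, the differentials of these factors span a space $F$ with $\dim F\le M$. Suppose $Y\neq0$ at this point. Then $Y\mathbb A^p\ne0$, because $\mathbb A(k)$ is invertible for $k\neq0$. Taking the differential of a nonzero row of the identity gives an element of $F$ that is a linear combination of differentials of field factors, with highest order exactly $s-1+2p$. By regularity, the elements obtained for $p=0,\dots,M$ are linearly independent. This contradicts $\dim F\le M$ and proves \eqref{indep}.

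\paragraph{Step 3: a recursion.} Apply $D_t$ to \eqref{L1} and substitute \eqref{L2}. By \eqref{weights}, a field factor multiplied by $\phi^{(s)}$, by $D_tb^{(s)}$, or by $b^{(s)}$ with $s>0$ lies in $\mathcal N$. What remains, for each power of $\lambda$, is
\begin{equation}\label{wave}
\II D_t^2\phi-\CC(D+\lambda\kappa)\phi\equiv\lambda^d\big(\lambda S_0+S_1(D)\big)\nu .
\end{equation}
Here, writing $b_j$ for $b_j^{(0)}$ from now on,
\[
S_0\xi=\CC^{1j}[b_j,\xi],\qquad
S_1(k)\xi=k_i\CC^{ij}[b_j,\xi]-k_j\ad^*_{b_i}\CC^{ij}\xi-k_i\ad^*_\xi\CC^{ij}b_j .
\]
We have $\CC(k+\lambda\kappa)=\CC(k)+\lambda\CC_1(k)+\lambda^2\CC^{11}$, where $\CC_1(k)=k_i(\CC^{i1}+\CC^{1i})$. Define $P_{-1}=P_0=0$, and define $P_s(k)\in\operatorname{End}\oo$ for $s\ge1$ by
\begin{equation}\label{recursion}
\II[P_{s-2},\mathbb A]-\CC_1P_{s-1}-\CC^{11}P_s=\delta_{s1}S_0+\delta_{s2}S_1 .
\end{equation}
Then $P_s$ is homogeneous of degree $s-1$ in $k$ and linear in $\beta$. By \eqref{rule}, \eqref{wave}, and induction, $\phi^{(s)}\equiv P_s(D)\nu$.

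Since $\phi^{(d+1)}=\phi^{(d+2)}=0$, Step 2 gives $P_{d+1}=P_{d+2}=0$. By \eqref{recursion}, $P_s=0$ for all $s>d$.

Fix a point of $\mathcal U$, and suppose that the largest $s$ with $P_s\neq0$ there satisfies $s\ge2$. Equation \eqref{recursion} with indices $s+2$ and $s+1$ gives
\[
[P_s,\mathbb A]=0,\qquad \II^{-1}\CC_1P_s=[P_{s-1},\mathbb A].
\]
Let $\dagger$ denote the adjoint for $\II$. Since $\mathbb A^\dagger=\mathbb A$, the operator $P_s^\dagger$ also commutes with $\mathbb A$. Hence
\[
\operatorname{tr}\big(P_s^\dagger\,\II^{-1}\CC_1P_s\big)=\operatorname{tr}\big(P_s^\dagger[P_{s-1},\mathbb A]\big)=0 .
\]
For $k$ near $\kappa$ the form $\CC_1(k)$ is positive definite. So the polynomial $P_s$ vanishes on an open set, which is a contradiction. Thus $P_2=0$ everywhere. With $T=P_1$, the first two cases of \eqref{recursion} become
\begin{equation}\label{two}
\CC^{11}T+S_0=0,\qquad \CC_1(k)T+S_1(k)=0 .
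\end{equation}

\paragraph{Step 4: the algebraic conditions.} Let $\mathfrak s\subset\oo^{n-1}$ be the span of the values of $\beta$ on $\mathcal U$, and let $\pi$ be the projection onto $\oo^{n-1}/\mathfrak s$. Equation \eqref{L2} gives $D_t\beta=[\beta,\nu]$, so $\pi[\beta,\nu]=0$. By \eqref{indep} with $s=1$, we have $\pi[\beta,\xi]=0$ for every $\xi\in\oo$. Thus $\mathfrak s$ is an $\oo$-submodule. The relations \eqref{two} are linear in $\beta$, so they hold for all $\beta\in\mathfrak s$.

The first relation says that $\kappa\otimes T\xi+[\mathsf b\beta,\xi]$ is $\CC$-orthogonal to $\kappa\otimes\oo$. By \eqref{orth}, this means
\begin{equation}\label{T}
\kappa\otimes T\xi+[\mathsf b\beta,\xi]=\mathsf b[\beta,\xi],\qquad\text{that is,}\qquad T\xi=L[\beta,\xi]-[L\beta,\xi].
\end{equation}
Apply the second relation to $\xi$, pair it with $\eta\in\oo$, and use \eqref{T} for both $\xi$ and $\eta$. The result is
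\begin{align}
\CC(k\otimes\eta,\mathsf b[\beta,\xi])&-\CC(k\otimes\xi,\mathsf b[\beta,\eta])-\CC(k\otimes[\xi,\eta],\mathsf b\beta)\nonumber\\
&+\CC(k\otimes T\xi,\kappa\otimes\eta)+\CC(k\otimes\xi,\kappa\otimes T\eta)=0 .\label{algebraic}
\end{align}

In case {\bf b} we have $L=0$ and $T=0$. Taking $k=dx^i$, $i\ge2$, gives
\begin{equation}\label{koszul}
C([\zeta,\xi],\eta)-C([\zeta,\eta],\xi)-C([\xi,\eta],\zeta)=0
\end{equation}
for all $\xi,\eta\in\oo$ and all $\zeta$ in the projection of $\mathfrak s$ onto the corresponding factor. This projection is an ideal. Take $\xi$ in it as well, exchange $\zeta$ and $\xi$, and subtract. We get $2C([\zeta,\xi],\eta)=0$, so the ideal is Abelian, and hence zero. Thus $\mathfrak s=0$.

In case {\bf a}, suppose $\mathfrak s\neq0$. The adjoint representation is absolutely irreducible, so $\mathfrak s$ contains $\vartheta\otimes\oo$ for some covector $\vartheta\neq0$ with $\vartheta_1=0$. For $\beta=\vartheta\otimes\zeta$, write $L\zeta$ in place of $L\beta$, so that
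\[
T_\zeta\xi=L[\zeta,\xi]-[L\zeta,\xi].
\]
Taking $k=\kappa$ in \eqref{algebraic} and using \eqref{orth} shows that every $T_\zeta$ is skew for $\CC^{11}$.

On the compact adjoint group, consider the vector field whose left trivialization at $u$ is $L\Ad_{u^{-1}}\zeta$. The bracket of the left-invariant field $\xi$ with it has left trivialization $T_{\Ad_{u^{-1}}\zeta}\,\xi$. It is therefore a Killing field of the left-invariant metric $\CC^{11}$. We now use a theorem of Ochiai and Takahashi [1976]: \emph{for a left-invariant Riemannian metric on a compact connected simple Lie group, the identity component of the isometry group lies in the group generated by left and right translations.} It gives constants $\zeta_1,\zeta_2\in\oo$ with
\[
L\Ad_{u^{-1}}\zeta=\Ad_{u^{-1}}\zeta_1+\zeta_2\quad\text{for all }u .
\]
Averaging over $u$ gives $\zeta_2=0$, and setting $u=e$ gives $\zeta_1=L\zeta$. Hence $L$ commutes with $\Ad$, and $T_\zeta=0$.

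By \eqref{orth}, the form
\[
C(\xi,\eta):=\CC\big(\vartheta\otimes\xi,\mathsf b(\vartheta\otimes\eta)\big)=\CC\big(\mathsf b(\vartheta\otimes\xi),\mathsf b(\vartheta\otimes\eta)\big)
\]
is an inner product on $\oo$. For $k=\vartheta$, equation \eqref{algebraic} is \eqref{koszul} for this inner product and all $\zeta\in\oo$. As before, $\oo$ is then Abelian, which is false. So $\mathfrak s=0$ in this case too.$\qquad\blacksquare$

\subsection{The number of fields}

\noindent\textbf{Proof of Theorem \ref{main}.} Take a faithful model and fix a large integer $r$. Each requirement on $r$ below depends only on $n$, $m$, and the orders of $\Phi$ and $\mathsf B$. Shrink $\mathcal U$ so that $\Phi$ is regular to order $r$.

If $n\ge2$, the map from $\mathcal U$ to the $r$-jets of $\gamma$ is open, so we can shrink $\mathcal U$ further until $\hat\gamma$ is defined on it. By \eqref{frozen}, Lemma \ref{noether} applies to $I=\hat\gamma\circ\Phi$. The order of $\Phi'\mathsf Q$ is bounded independently of $r$. For $r$ large, Proposition \ref{scatter}, applied to each column, gives
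\begin{equation}\label{key}
\Phi'\mathsf Q=0,\qquad (I')^*=\mathsf A_0\mathsf Q .
\end{equation}

To compare ranks, fix a point of $\mathcal U$ lying over $x_0$. Replace each $F\in\mathcal R$ by the formal series $\sum_\alpha D^\alpha F\,(x-x_0)^\alpha/\alpha!$, with coefficients evaluated at that point. This ring homomorphism carries $D_i$ to $\partial_i$. Let $\mathbb K$ be the field of fractions of $\mathbb R[[x-x_0]]$. The ring $\mathbb K[\partial_1,\dots,\partial_n]$ is a Noetherian domain, so it has a skew field of fractions $\mathbb F$; see Goodearl and Warfield [2004]. Our spatial operators become matrices over $\mathbb F$. Their row and column ranks agree, and the rank is unchanged by the formal adjoint, which extends to an anti-automorphism of $\mathbb F$.

We first show that
\begin{equation}\label{rankPhi}
\rk\Phi'=(n+1)m .
\end{equation}
Otherwise, $q<(n+1)m$ columns of $\Phi'$ span all the others. Let $r_0$ be the order of $\Phi$. Multiplying these columns on the left by row operators of order at most $r$ defines a $\mathbb K$-linear map from a space of dimension $(n+1)m\binom{r+n}{n}$ to one of dimension $q\binom{r+r_0+n}{n}$. For $r$ large it has a kernel. This gives a nontrivial $\mathbb K$-linear relation among the rows of $\partial^\alpha\circ\Phi'=(D^\alpha\Phi)'$, $|\alpha|\le r$. But by regularity, their coefficient matrix has a maximal minor that is nonzero at $x_0$. This proves \eqref{rankPhi}, which already gives $N\ge2m$ when $n=1$.

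Let $n\ge2$. By \eqref{hatgamma}, the linearization of $\hat\gamma$ has the form $\Ad_g(1-\dd^\gamma\mathsf E)$, where $\mathsf E$ is an $m\times nm$ matrix. Its kernel in $\mathbb F^{nm}$ lies in the image of $\dd^\gamma:\mathbb F^m\to\mathbb F^{nm}$, so its rank is at least $(n-1)m$. Since $\Phi'$ is onto by \eqref{rankPhi}, we get $\rk I'\ge(n-1)m$. The second relation in \eqref{key} then gives $\rk\mathsf Q\ge(n-1)m$, and the first gives
\[
N\ge\rk\Phi'+\rk\mathsf Q\ge(n+1)m+(n-1)m=2nm .
\]

The Legendre transform of \eqref{explicit} is a canonical system for $z=(\gamma,w)$. It has $N=2nm$ and $\Phi=(-\II^{-1}\dv^\gamma w,\gamma)$. It is faithful, because $\dv^\gamma w=-\II\nu$ can be solved locally as an ordinary differential equation in $x^1$ for $w^1$.

Finally, a Lagrangian in $(\nu,\gamma)$ equivalent to \eqref{spin} would be a faithful model with $N=(n+1)m$. This is less than $2nm$ when $n\ge2$.$\qquad\blacksquare$

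\begin{remark}\label{abelian}\normalfont
The bound can fail for Abelian groups. Take $\oo=\mathbb R^2$ with $\II$ and $\CC$ standard, and label the two components by superscripts. The density
\[
\nu^1(\dot\nu^2-\dv\gamma^2)+\gamma^1\cdot(\dot\gamma^2-\dd\nu^2)
\]
has exactly \eqref{spin} as its Euler-Lagrange equations. Here $N=2(n+1)$, which is less than $2nm=4n$ for $n\ge2$, although the defects are frozen just as before.
\end{remark}

\begin{remark}\normalfont
The proof shows that, near generic jets, every faithful model has symmetries that depend on $(n-1)m$ arbitrary functions of $x$ and leave $(\nu,\gamma)$ unchanged. For \eqref{explicit}, they add to the initial value of $w$ a field with zero covariant divergence. Theorem \ref{main} makes no claim about nonquadratic energies, nonlocal actions, or actions whose equations cannot be put in evolution form.
\end{remark}

\section{Elastic filaments and Kirchhoff's theory}\label{sec4}

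For Kirchhoff's rod we take $\mathcal D=[0,1]$ and $\mathcal O=SE(3)$, at first with $W=0$. In the notation of GHR, the body velocities are $\nu=(\bs\omega,\bs\gamma)$, the strains are $a=(\bs\Omega,\bs\Gamma)$, and the multipliers are $w=(\bs u,\bs w)$. Equations \eqref{saddle} become
\begin{align*}
\ell_{\bs\omega}&=-\partial_s\bs u-\bs\Omega\times\bs u-\bs\Gamma\times\bs w,&
\ell_{\bs\gamma}&=-\partial_s\bs w-\bs\Omega\times\bs w,\\
\ell_{\bs\Omega}&=\dot{\bs u}+\bs\omega\times\bs u+\bs\gamma\times\bs w,&
\ell_{\bs\Gamma}&=\dot{\bs w}+\bs\omega\times\bs w .
\end{align*}
For convex-concave $\ell$, they determine all the velocities and strains from the six functions $(\bs u,\bs w)$ and their first derivatives. If the elastic energy is quadratic about a rest strain $a_*$, then, up to a time derivative, $\ell^\sharp$ is \eqref{explicit} with $\dv w$ replaced by $\partial_sw-\ad^*_{a_*}w$.

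When no end is clamped, Theorem \ref{complementary} excludes motions with nonzero momentum along $\mathfrak k_{a_0}$. One curve $g(t)\in SE(3)$, the frame at $s=0$, is enough to recover them.

\begin{theorem}
Let $\ell$ be convex-concave. The smooth solutions of Kirchhoff's equations \eqref{AEP} are exactly the saddle points associated with the critical points of the following principles.
\begin{itemize}
\item[\bf i] For a rod with at least one clamped end, $\delta\int\!\int_0^1\ell^\sharp\,ds\,dt=0$, with $w=0$ at the free end if there is one.
\item[\bf ii] For a rod with two free ends,
\begin{equation}\label{ends}
\delta\int\Big(\int_0^1\ell^\sharp\,ds+\big\langle w(t,0)-w(t,1),\,g^{-1}\dot g\big\rangle\Big)dt=0,
\end{equation}
with $w(t,1)=0$.
\item[\bf iii] For a ring, in which $\nu$ and $\ell_a$ match at $s=0$ and $s=1$, the principle \eqref{ends} with no condition on $w$.
\end{itemize}
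The variations of $w$ and $g$ vanish at the initial and final times and are otherwise free.
\end{theorem}

\noindent\textbf{Proof.} Part {\bf i} is Theorem \ref{complementary}, since $\mathfrak k_{a_0}=0$. In {\bf ii} and {\bf iii}, interior variations give the equations of motion as before. The boundary terms are
\[
\big[\langle\delta w,\nu\rangle\big]_{s=0}^{s=1}+\big\langle\delta w(t,0)-\delta w(t,1),\,g^{-1}\dot g\big\rangle .
\]
They give $\nu=g^{-1}\dot g$ at each end where $w$ is varied. The variation of $g$ gives
\[
(\partial_t-\ad^*_{g^{-1}\dot g})\big(w(t,0)-w(t,1)\big)=0 .
\]
By \eqref{saddle}, this says that $\ell_a$ has the same value at both ends. In {\bf ii} that value is zero, because $w(t,1)=0$.

Conversely, given a solution, the first equation in \eqref{saddle} at $t=0$ is a linear ordinary differential equation in $s$. Solve it with $w(0,1)=0$, propagate $w$ in time by the second equation, and define $g$ by $\dot g=g\,\nu(t,0)$. By \eqref{transport}, the first equation persists. The end conditions on $\nu$ and $\ell_a$ then give the boundary equations above.$\qquad\blacksquare$

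\begin{remark}\normalfont
Central forces are included by taking $W=\mathbb R^3$ and $\nu\cdot\bs\rho=\bs\omega\times\bs\rho-\bs\gamma$. For a uniformly convex potential, Theorem \ref{complementary} gives a Lagrangian in the nine fields $(\bs u,\bs w,\bs f)$, in place of the twenty-four in the reduced principle of GHR. For a nonconvex potential, such as gravity, parts {\bf i} and {\bf ii} of Theorem \ref{complementary} still apply. The velocities and strains can still be eliminated, with $(\bs\rho,\bs f)$ kept as a canonical pair. We do not claim minimality in the presence of a potential.
\end{remark}

\section*{References}
{\footnotesize
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Acharya, A. [2022], A dual variational principle for nonlinear dislocation dynamics, arXiv:2211.00079.
\item Cendra, H. and J. E. Marsden [1987], Lin constraints, Clebsch potentials and variational principles, \emph{Physica D} \textbf{27}, 63--89.
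\item Cotter, C. J. and D. D. Holm [2009], Continuous and discrete Clebsch variational principles, \emph{Found. Comput. Math.} \textbf{9}, 221--242.
\item Dzyaloshinskii, I. E. and G. E. Volovik [1980], Poisson brackets in condensed matter physics, \emph{Ann. Phys.} \textbf{125}, 67--97.
\item Fels, M. and P. J. Olver [1999], Moving coframes II. Regularization and theoretical foundations, \emph{Acta Appl. Math.} \textbf{55}, 127--208.
\item Fels, M. E. and E. Yasar [2019], Variational operators, symplectic operators, and the cohomology of scalar evolution equations, arXiv:1902.08178.
\item Fradkin, E. S. and A. A. Tseytlin [1985], Quantum equivalence of dual field theories, \emph{Ann. Phys.} \textbf{162}, 31--48.
\item Freedman, D. Z. and P. K. Townsend [1981], Antisymmetric tensor gauge theories and non-linear $\sigma$-models, \emph{Nucl. Phys. B} \textbf{177}, 282--296.
\item Fridling, B. E. and A. Jevicki [1984], Dual representations and ultraviolet divergences in nonlinear $\sigma$ models, \emph{Phys. Lett. B} \textbf{134}, 70--74.
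\item Gay-Balmaz, F. [2013], Clebsch variational principles in field theories and singular solutions of covariant EPDiff equations, \emph{Rep. Math. Phys.} \textbf{71}, 231--277.
\item Gay-Balmaz, F., D. D. Holm, and T. S. Ratiu [2009], Variational principles for spin systems and the Kirchhoff rod, \emph{J. Geom. Mech.} \textbf{1}, 417--444; arXiv:0904.1428.
\item Gay-Balmaz, F., D. D. Holm, and T. S. Ratiu [2013], Geometric dynamics of optimization, \emph{Commun. Math. Sci.} \textbf{11}, 163--231.
\item Gay-Balmaz, F. and T. S. Ratiu [2009], The geometric structure of complex fluids, \emph{Adv. Appl. Math.} \textbf{42}, 176--275.
\item Gay-Balmaz, F. and T. S. Ratiu [2011], Clebsch optimal control formulation in mechanics, \emph{J. Geom. Mech.} \textbf{3}, 41--79.
\item Goodearl, K. R. and R. B. Warfield [2004], \emph{An Introduction to Noncommutative Noetherian Rings}, 2nd ed., Cambridge University Press.
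\item Holm, D. D. [2002], Euler-Poincar\'e dynamics of perfect complex fluids, in \emph{Geometry, Mechanics, and Dynamics}, Springer.
\item Holm, D. D. and B. A. Kupershmidt [1988], The analogy between spin glasses and Yang-Mills fluids, \emph{J. Math. Phys.} \textbf{29}, 21--30.
\item Holm, D. D., J. E. Marsden, and T. S. Ratiu [1998], The Euler-Poincar\'e equations and semidirect products with applications to continuum theories, \emph{Adv. Math.} \textbf{137}, 1--81.
\item Holm, D. D., A. Trouv\'e, and L. Younes [2009], The Euler-Poincar\'e theory of metamorphosis, \emph{Quart. Appl. Math.} \textbf{67}, 661--685.
\item Jayawardana, B., P. J. Morrison, and T. Ohsawa [2022], Clebsch canonization of Lie-Poisson systems, \emph{J. Geom. Mech.} \textbf{14}; arXiv:2106.12552.
\item Khavkine, I. [2013], Presymplectic current and the inverse problem of the calculus of variations, \emph{J. Math. Phys.} \textbf{54}, 111502.
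\item Ochiai, T. and T. Takahashi [1976], The group of isometries of a left invariant Riemannian metric on a Lie group, \emph{Math. Ann.} \textbf{223}, 91--96.
\item Olver, P. J. [1993], \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer.
\item Schutz, B. F. and R. Sorkin [1977], Variational aspects of relativistic field theories, with application to perfect fluids, \emph{Ann. Phys.} \textbf{107}, 1--43.
\item Toupin, R. A. [1952], A variational principle for the mesh-type analysis of a mechanical system, \emph{J. Appl. Mech.} \textbf{19}, 151--152.
\item Weinstein, A. [1983], The local structure of Poisson manifolds, \emph{J. Differential Geom.} \textbf{18}, 523--557.
\item Yoshida, Z. [2009], Clebsch parameterization: basic properties and remarks on its applications, \emph{J. Math. Phys.} \textbf{50}, 113101.
\end{list}}

\end{document}
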